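\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Om}{\Omega_{\rm GW}}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\av}[1]{\langle #1\rangle_{\bm n}}

\title{Gravitational waves from bubble collisions in FLRW spacetime\\
beyond the envelope approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known analytical spectra of gravitational waves (GW) from bubble collisions in an
expanding universe, due to Zhong, Gong and Qiu and to Yamada, require walls that move at
the speed of light and vanish when they collide. We derive the thin-wall spectrum for an
arbitrary expansion history, nucleation rate, wall speed and post-collision evolution, with
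the exact tensor propagator. We prove that it is a geometrically convergent sum of
non-negative $n$-bubble terms, so that a two-bubble calculation bounds it from below at
every frequency. For a fast transition with freely propagating walls we find the whole
crossover at the Hubble scale. At leading order, expansion reduces the spectrum to less than
$50\%$ of its Minkowski value at $k=\Hc_\star$ and to less than $5\%$ at $k=0.1\Hc_\star$,
whatever the nucleation history. For the dissipative bulk flow model, currently fitted by
$k^2$ below the peak, the asymptotic spectrum is $16\ln^2[\tb/(k+\Hc_\star)]$ times the
$k^3$ envelope spectrum. Finally, the linear response of free walls to the waves turns the
$k^3\ln^2k$ tail into a pure $k^3$ tail, which is not suppressed by the square of the
released energy fraction.
\end{abstract}

\section{Introduction}\label{sec:1}

The detection of gravitational waves \cite{LIGO} and the evidence for a nanohertz background
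\cite{NG} have made first order phase transitions an observational subject. The loudest
signals come from slow and strongly supercooled transitions. In these transitions the bubble
walls can carry most of the released energy, and the expansion of the universe cannot be
ignored.

The first calculations simulated two bubbles \cite{KTW}, and then many bubbles in the
envelope approximation, in which collided walls are discarded \cite{KT}. Jinno and Takimoto
carried out the average over nucleation sites analytically in Minkowski spacetime \cite{JT1}.
Zhong, Gong and Qiu extended this calculation to the radiation era and found that expansion
lowers the spectrum \cite{ZGQ}. They left three problems open: other eras, other wall speeds,
and walls that survive collision. Yamada has since allowed a general scale factor and
nucleation rate, still with luminal walls and the envelope approximation \cite{Yamada}.

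The third problem matters because ultrarelativistic walls pass through each other and lose
their energy at a model-dependent rate \cite{Strumia}. Surviving walls have been treated
analytically in flat spacetime \cite{JT2,MM}. In FLRW spacetime their spectrum is known from
the simulations of Lewicki and Vaskonen \cite{LV} and of An, Li and Yang \cite{ALY}. The
latter authors also predicted a $k^3\ln^2k$ infrared tail. To our knowledge there is no
analytical expression for the ensemble-averaged spectrum.

In this paper we solve the three problems together. The main step is to attach to each point
of space the radiation amplitude gained when a wall sweeps over it. The model then becomes a
time-independent random field on the cells formed by the bubbles, and its power spectrum can
be computed exactly. The result is Eq.~\eqref{eq:main}. Its decomposition into positive
terms, Eqs.~\eqref{eq:Pn} and \eqref{eq:bracket}, gives the error bounds with which we
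evaluate the spectrum below the peak.

Sec.~\ref{sec:2} recalls the earlier results. Sec.~\ref{sec:3} defines the model and
constructs the random field. Sec.~\ref{sec:4} derives the spectrum and recovers the known
cases. Sec.~\ref{sec:5} evaluates it for the models in current use, and Sec.~\ref{sec:6}
concludes.

\section{A Brief Retrospection of Earlier Work}\label{sec:2}

\subsection{Assumptions and approximations}
The analytical treatments share two assumptions: the walls are thin, and bubbles nucleate as
a Poisson process. Three prescriptions for a collided wall are common. In the \emph{envelope}
model it disappears. In the \emph{bulk flow} model it moves on and keeps its energy, apart
from redshift \cite{JT2,Konstandin}. In the \emph{dissipative bulk flow} model its energy is
further multiplied by $R_c/R$, where $R$ is its radius and $R_c$ its radius at collision
\cite{LV}. Refs.~\cite{ZGQ,Yamada} use the first prescription. They also use the kernel
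$\cos k(\eta_x-\eta_y)$, which is exact at all wave numbers only if $a''=0$.

\subsection{GW spectrum}
Let $\tb$ be the inverse conformal duration of the transition, $\Hc_\star$ the conformal
Hubble rate at that time, and $\sigma=\tb/\Hc_\star$. Let
$\varepsilon_\star=\kappa\alpha/(1+\alpha)$ be the fraction of the total energy that goes to
the walls. For exponential nucleation, the flat-space envelope fit of Ref.~\cite{JT1} gives
\begin{equation}
\Om^{\rm env}\simeq\frac{\varepsilon_\star^2}{\sigma^2}\,\frac{0.043}{0.064}
\Big(\frac{k}{1.24\tb}\Big)^3
\simeq0.35\,\frac{\varepsilon_\star^2}{\sigma^2}\Big(\frac k\tb\Big)^3,\qquad k\ll\tb .
\label{eq:JT}
\end{equation}
The FLRW templates of Ref.~\cite{LV} rise below the peak as $k$ for the bulk flow and as
$k^2$ for the dissipative bulk flow. They are joined sharply to $k^3$ at $k=\Hc_\star$.

\section{Basic setup}\label{sec:3}

\subsection{Assumptions and approximations}
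The metric is $\dd s^2=a^2(\eta)[-\dd\eta^2+(\delta_{ij}+h_{ij})\dd x^i\dd x^j]$, with
$h_{ij}$ transverse and traceless (TT). The scale factor is arbitrary, except that the
spectrum is read off in a final radiation era. In that era $\chi=a'$ and
$\hat\rho=a^4\rho_{\rm tot}=3\chi^2/8\pi G$ are constants.

Uncollided walls have speed $v(\eta)>0$. From now on $s$ denotes the distance
$s(\eta)=\int_0^\eta v\,\dd\eta'$, which we use as a clock. We assume $s\to\infty$, so that
the transition completes. Nucleation seeds $z=(s_N,\bm x_N)$ form a Poisson process with
intensity
\begin{equation}
\dd\lambda(z)=\dd\gamma(s_N)\,\dd^3x_N,\qquad \dd\gamma=\Gamma(\eta_N)\,\dd\eta_N .
\end{equation}
The comoving rate $\Gamma$ is arbitrary and may contain delta functions. A seed reaches
$\bm x$ at $s_z(\bm x)=s_N+|\bm x-\bm x_N|$. Its \emph{cell} is the set of points that it
reaches first, and the cells form a Johnson--Mehl tessellation \cite{Gilbert}. By the triangle
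inequality each cell is star-shaped about its seed, and a seed inside the true vacuum has an
empty cell. The wall element moving in the direction $\bm n$ collides at the boundary of the
cell, at radius $R_c(\bm n)$ and time $\eta_c$.

Up to a pure trace, we take the stress of the walls to be
\begin{equation}
\Theta_{ij}\equiv\frac{a^4T^i{}_j}{\hat\rho}
=\sum_{z}\int\dd\Omega_{\bm n}\,E\,n_in_j\,\delta^{(3)}(\bm x-\bm x_N-X\bm n).
\label{eq:stress}
\end{equation}
Here $E(\eta;\eta_N,R_c)$ is the stress per solid angle and $X(\eta;\eta_N,R_c)$ is the
distance travelled. Before the collision $X=s-s_N$ and $E=E_0(\eta;\eta_N)$. Afterwards both
functions are arbitrary, subject to $E=0$ for $R_c=0$ and to the regularity stated below.
As in the earlier work, the background is homogeneous and the source is prescribed. We relax
the second assumption in Sec.~\ref{sec:response}.

Our examples have $v=1$. Energy conservation, including redshift, then gives \cite{LV}
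\begin{equation}
E_0(\eta;\eta_N)=\int_{\eta_N}^{\eta}\dd\eta'\,\varepsilon(\eta')(\eta'-\eta_N)^2,
\qquad \varepsilon=\frac{\kappa\rho_0a^4}{\hat\rho},
\label{eq:E0}
\end{equation}
where $\kappa\rho_0$ is the energy density delivered to the walls. After collision the three
models of Sec.~\ref{sec:2} have $X=\eta-\eta_N$, and $E$ equals $0$, $E_0(\eta_c)$ and
$E_0(\eta_c)R_c/X$ respectively.

\subsection{GW power spectrum derivation}
The tensor modes obey
\begin{equation}
(ah_{ij})''+\Big(k^2-\frac{a''}a\Big)ah_{ij}=\frac{6\chi^2}{a}\,\Theta^{\rm TT}_{ij}.
\end{equation}
Let $u_k$ be the homogeneous solution equal to $e^{ik\eta}$ in the final era, and put
$W_k=\chi u_k/a$. If radiation dominates throughout, $W_k=e^{ik\eta}/\eta$. The retarded
Green's function is ${\rm Im}[u_k(\eta)u_k^*(\eta')]/k$. After the source has ended,
\begin{equation}
(ah_{ij})'=6\chi\int\dd\eta'\,{\rm Re}\big[e^{ik\eta}W_k^*(\eta')\big]\,
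\Theta^{\rm TT}_{ij}(\eta',\bm k).
\end{equation}
A permanent source is defined by sending its end time to infinity. Averaged over an
oscillation, the power spectrum of $(ah_{ij})'$ is $18\chi^2$ times that of
$\int\dd\eta\,W_k\Theta_{ij}^{\rm TT}$.

Let $\mu=\hat{\bm k}\cdot\bm n$, and let $\varphi$ be the azimuth of $\bm n$ about $\bm k$.
The two helicity components of $n_in_j$ are $Q/2$ and $Q^*/2$, where
\begin{equation}
Q(\bm n)=(1-\mu^2)e^{2i\varphi}.
\end{equation}
They contribute equally by parity. From
$\rho_{\rm GW}=\langle h'_{ij}h'_{ij}\rangle/32\pi Ga^2$ we therefore get
\begin{equation}
\Om(k)=\frac{3k^3}{8\pi^2}\,\PP ,
\label{eq:OmP}
\end{equation}
where $\PP$ is the variance per unit volume of
\begin{equation}
\mathcal A=\sum_ze^{-i\bm k\cdot\bm x_N}\int\dd\Omega_{\bm n}\,\Phi\big(\eta_N,R_c(\bm n),\bm n\big),
\qquad \Phi=Q\int\dd\eta\,W_kE\,e^{-ik\mu X}.
\end{equation}

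We assume that $\Phi$ is absolutely continuous in $R_c$. It vanishes at $R_c=0$, so
$\Phi=\int_0^{R_c}\dd R\,\partial_R\Phi$. Now $R^2\dd R\,\dd\Omega_{\bm n}$ is the volume
element of the cell, and the cells fill space. Hence
\begin{equation}
\mathcal A=\int\dd^3x\,e^{-i\bm k\cdot\bm x}f(\bm x),\qquad
f=\frac{e^{ik\mu R}}{R^2}\,\partial_R\Phi(\eta_N,R,\bm n).
\label{eq:f}
\end{equation}
Here $\bm x=\bm x_N+R\bm n$, and $z$ is the seed that reaches $\bm x$ first, at the time
$\eta_c$. We write $f_z(\bm x)$ for the same expression evaluated with any given seed. With
$\bm r=\bm x-\bm y$,
\begin{equation}
\PP=\PP[f]=\int\dd^3r\,e^{-i\bm k\cdot\bm r}\,\langle f(\bm x)f^*(\bm y)\rangle .
\label{eq:Pf}
\end{equation}
The propagator and the whole later history of the walls are now contained in the deterministic
function $f$. We require it to have a finite norm \eqref{eq:norm}. The only other property
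used in the ensemble average is $f\propto e^{2i\varphi}$, which makes its mean over
directions vanish.

For the envelope model, in any background and for any speed,
\begin{equation}
f^{\rm env}=\frac{W_k(\eta_c)E_0(\eta_c)}{v(\eta_c)R^2}\,Q .
\label{eq:fenv}
\end{equation}
In the other two models $E$ is continuous at the collision, so there is no such boundary
term. For the bulk flow, $\partial E/\partial R_c=\varepsilon(\eta_c)R_c^2$ at $\eta>\eta_c$,
which gives
\begin{equation}
f^{\rm bulk}=\varepsilon(\eta_c)\,Q\int_{\eta_c}^\infty\dd\eta\,W_k(\eta)\,
e^{-ik\mu(\eta-\eta_c)} .
\label{eq:fbulkgen}
\end{equation}
For the dissipative model, $\varepsilon$ is replaced by $(\varepsilon R+E_0/R^2)/(\eta-\eta_N)$
under the integral, with the numerator taken at $\eta_c$. In the radiation era both integrals
reduce to
\begin{equation}
g(\omega)=\int_0^\infty\frac{e^{i\omega t}\,\dd t}{1+t}
=\int_0^\infty\frac{e^{-t}\,\dd t}{t-i\omega}.
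\label{eq:g}
\end{equation}
With $\nu=1-\mu$ they are
\begin{align}
f^{\rm bulk}&=\varepsilon\,e^{ik\eta_c}\,Q\,g(k\eta_c\nu),\label{eq:fbulk}\\
f^{\rm diss}&=\Big(\varepsilon R+\frac{E_0}{R^2}\Big)e^{ik\eta_c}\,Q\,
\frac{g(kR\nu)-g(k\eta_c\nu)}{\eta_N}.\label{eq:fdiss}
\end{align}
The second form of $g$ shows that, uniformly in $\omega>0$,
\begin{equation}
|g|\le\frac1\omega,\qquad |\omega g'|\le\min\Big(\frac\pi2,\frac1\omega\Big),\qquad
g=\ln\Big(1+\frac1\omega\Big)+O(1).
\label{eq:gbounds}
\end{equation}

\subsection{Notations}
Let $s_x$ and $s_y$ be the times at which $\bm x$ and $\bm y$ are reached. Following
Ref.~\cite{ZGQ} we put $\Xi=(s_x+s_y)/2$ and $\xi=s_x-s_y$. At nucleation time $s_N$, the
seeds arriving at exactly these times lie on spheres of radii $R_x=s_x-s_N$ and $R_y=s_y-s_N$.
The spheres intersect if $|\xi|<r$ and $s_N<s_{xy}\equiv\Xi-r/2$. For a seed on their
intersection, $\bm n_x$ and $\bm n_y$ have the same azimuth about $\bm r$, and their polar
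angles are given by
\begin{equation}
c_x=\cos\theta_x=\frac{R_x^2-R_y^2+r^2}{2rR_x},\qquad
c_y=\cos\theta_y=\frac{R_x^2-R_y^2-r^2}{2rR_y}.
\end{equation}
The mean over directions is $\av{\cdot}$. We use Legendre polynomials $P_\ell$, Wigner
functions $d^\ell_{mm'}$, and
\begin{equation}
N_\ell^2=\frac{(\ell+2)!}{(\ell-2)!},\qquad
\YY_\ell=\frac{Q\,P_\ell''(\mu)}{N_\ell},\qquad
p_\ell(c)=\int_c^1P_\ell=\frac{(1-c^2)P_\ell'(c)}{\ell(\ell+1)} .
\end{equation}
Thus $\YY_\ell=\sqrt{4\pi/(2\ell+1)}\,Y_{\ell2}$ and $Q=\sqrt{8/3}\,\YY_2$. As in the total
angular momentum method for the microwave background \cite{HW}, we expand
$f=\sum_{\ell\ge2}f_\ell\YY_\ell$. Differentiating the plane wave expansion twice in $\mu$
gives
\begin{equation}
f_\ell=\frac{(2\ell+1)N_\ell(-i)^{\ell-2}}{R^2}
\left[\frac{\partial}{\partial R_c}\int\dd\eta\,W_kE\,
\frac{j_\ell\big(k(X-R)\big)}{k^2(X-R)^2}\right]_{R_c=R}.
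\label{eq:fl}
\end{equation}
We write $f_\ell^x$ and $f_\ell^y$ for its values at $R=R_x$ and $R=R_y$.

\section{Analysis and derivation}\label{sec:4}

\subsection{False vacuum probability}
Let $V_x$ be the set of possible seeds that reach $\bm x$ before $s_x$. It is unoccupied with
probability $e^{-I(s_x)}$, where
\begin{equation}
I(s)=\frac{4\pi}3\int_0^s\dd\gamma(s_N)\,(s-s_N)^3 .
\end{equation}
Both $V_x$ and $V_y$ are unoccupied with probability $e^{-I(x,y)}$, where
$I(x,y)=I(s_x)+I(s_y)-I_\cap$ and $I_\cap=\lambda(V_x\cap V_y)$. For $|\xi|<r$, the volume
common to two balls gives
\begin{equation}
I_\cap=\frac{\pi}{12r}\int_0^{s_{xy}}\dd\gamma\,(R_x+R_y-r)^2
\big[r^2+2r(R_x+R_y)-3\xi^2\big].
\end{equation}

\subsection{Contributions from single bubble case and double bubble case}\label{sec:sd}
The points $\bm x$ and $\bm y$ lie in one cell or in two. We use the Mecke formula
\cite{LPbook}: the mean of a sum over distinct Poisson seeds is the $\lambda$-integral of the
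mean summand, with those seeds added to the configuration. It gives
\begin{align}
\langle f(\bm x)f^*(\bm y)\rangle
={}&\int\dd\lambda(z)\,e^{-I(x,y)}f_z(\bm x)f_z^*(\bm y)\nonumber\\
&+\int_{z\notin V_y,\;z'\notin V_x}\dd\lambda(z)\,\dd\lambda(z')\,
e^{-I(x,y)}f_z(\bm x)f_{z'}^*(\bm y).
\label{eq:corr}
\end{align}
In both terms $s_x=s_z(\bm x)$. In the first $s_y=s_z(\bm y)$, and in the second
$s_y=s_{z'}(\bm y)$.

Let $(\theta,\phi)$ be the angles of $\bm n$ about $\bm r$, and let $\vartheta$ be the angle
between $\bm k$ and $\bm r$. Up to a common phase, which cancels in Eq.~\eqref{eq:corr},
\begin{equation}
\YY_\ell(\bm n)=\sum_md^\ell_{m2}(\vartheta)\,d^\ell_{m0}(\theta)\,e^{im\phi}.
\label{eq:rot}
\end{equation}

In the single bubble term, bipolar coordinates give
$\dd^3x_N=(R_xR_y/r)\,\dd s_x\,\dd s_y\,\dd\phi$. The integral over $\phi$ forces the two
values of $m$ to agree. The coefficient of $d^\ell_{m2}d^{\ell'}_{m2}$ is then
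\begin{equation}
S^m_{\ell\ell'}=\frac{2\pi}r\int_0^{s_{xy}}\dd\gamma\,R_xR_y\,f^x_\ell f^{y*}_{\ell'}\,
d^\ell_{m0}(\theta_x)\,d^{\ell'}_{m0}(\theta_y).
\label{eq:S}
\end{equation}

In the double bubble term, $\dd^3x_N=R_x^2\,\dd s_x\,\dd\Omega$, and likewise for $z'$. At
fixed $s_x,s_y$ the two seed integrals factorize, and only $m=0$ survives. If $|\xi|>r$, one
of $V_x,V_y$ contains the other and one factor has an empty domain. If $|\xi|<r$ and
$s_N>s_{xy}$, the whole sphere is allowed and the integral of $f$ vanishes. In the remaining
case the conditions are $\cos\theta<c_x$ for $z$ and $\cos\theta>c_y$ for $z'$. The polar
integrals are $-p_\ell(c_x)$ and $p_{\ell'}(c_y)$. So the coefficient of
$d^\ell_{02}d^{\ell'}_{02}$ is $-D^x_\ell D^{y*}_{\ell'}$, where
\begin{equation}
D^x_\ell=2\pi\int_0^{s_{xy}}\dd\gamma\,R_x^2f^x_\ell\,p_\ell(c_x),\qquad
D^y_\ell=2\pi\int_0^{s_{xy}}\dd\gamma\,R_y^2f^y_\ell\,p_\ell(c_y).
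\label{eq:D}
\end{equation}

It remains to average over the direction of $\bm r$. The Clebsch--Gordan series gives a
finite sum of spherical Bessel functions,
\begin{align}
J^m_{\ell\ell'}&=\frac12\int_{-1}^1\dd\cos\vartheta\;e^{-ikr\cos\vartheta}\,
d^\ell_{m2}(\vartheta)\,d^{\ell'}_{m2}(\vartheta)\nonumber\\
&=(-1)^m\sum_{K=|\ell-\ell'|}^{\ell+\ell'}(2K+1)(-i)^K
\begin{pmatrix}\ell&\ell'&K\\m&-m&0\end{pmatrix}
\begin{pmatrix}\ell&\ell'&K\\2&-2&0\end{pmatrix}j_K(kr).
\label{eq:J}
\end{align}
Inserting these expressions in Eqs.~\eqref{eq:OmP} and \eqref{eq:Pf} gives our main result:
\begin{equation}
\boxed{\;\Om(k)=\frac{3k^3}{2\pi}\sum_{\ell,\ell'\ge2}
\int_0^\infty\!\dd\Xi\int_0^{2\Xi}\!r^2\dd r\int_{-r}^r\!\dd\xi\;e^{-I(x,y)}
\Big[\sum_mJ^m_{\ell\ell'}S^m_{\ell\ell'}-J^0_{\ell\ell'}D^x_\ell D^{y*}_{\ell'}\Big].\;}
\label{eq:main}
\end{equation}
Each term is a triple integral whose integrand is built from single integrals over the
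nucleation time, just as in the envelope approximation. The sum means the limit of the sums
over $\ell,\ell'\le L$. We prove next that it converges.

\subsection{Contributions from $n$ bubbles}\label{sec:n}
Given $n$ seeds, let $z_>$ be the one that reaches $\bm x$ \emph{last}, at the time
$s_>(\bm x)$. Define
\begin{equation}
G_n(\bm x)=e^{-I(s_>(\bm x))}f_{z_>}(\bm x).
\end{equation}
We claim that $\PP=\sum_{n\ge2}\PP_n$, where
\begin{equation}
\PP_n=\frac1{n!}\int\dd\gamma(s_1)\,\dd\lambda(z_2)\cdots\dd\lambda(z_n)
\left|\int\dd^3x\,e^{-i\bm k\cdot\bm x}G_n(\bm x)\right|^2\ge0
\label{eq:Pn}
\end{equation}
and the first seed sits at the origin. This is an instance of the Fock space expansion of a
Poisson functional \cite{LP}, and it can be verified directly.

Consider $(1/n!)\int\dd\lambda^n\,G_n(\bm x)G_n^*(\bm y)$. There are two cases.
\begin{itemize}
\item One seed is last at both points. It can be chosen in $n$ ways, and the others lie in
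$V_x\cap V_y$. We obtain the first term of Eq.~\eqref{eq:corr} with $e^{I_\cap}$ replaced by
$I_\cap^{n-1}/(n-1)!$.
\item A seed $z$ is last at $\bm x$ and another seed $z'$ is last at $\bm y$. There are
$n(n-1)$ choices, the others lie in $V_x\cap V_y$, and now $z\in V_y$ and $z'\in V_x$. Since
$f$ has zero mean on each sphere, reversing either condition only changes the sign. We obtain
the second term of Eq.~\eqref{eq:corr} with $e^{I_\cap}$ replaced by $I_\cap^{n-2}/(n-2)!$.
\end{itemize}
The sum over $n$ thus reproduces Eq.~\eqref{eq:corr}. Its Fourier transform takes the form
\eqref{eq:Pn} by translation invariance. Finally, $\PP_1=0$ by the integral over $\varphi$.

To justify these steps and bound the series, fix $0<\delta\le1/2$ and define
\begin{equation}
\begin{aligned}
U_\delta(s_N)&=\int_0^\infty4\pi R^2\dd R\;e^{-\delta I(s_N+R)},\\
\|f\|_\delta^2&=\int\dd\gamma(s_N)\,U_\delta(s_N)\int_0^\infty4\pi R^2\dd R\;
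e^{-\delta I(s_N+R)}\av{|f|^2}.
\end{aligned}
\label{eq:norm}
\end{equation}
Finiteness of this norm is a weak condition. If $|f|\le M(s)$ at $s=s_N+R$, then
$\|f\|^2_\delta\le U_\delta(0)\int\dd s\,I'e^{-\delta I}M^2$, and $I$ eventually grows at
least as $s^3$. Any $M$ of polynomial or exponential growth is therefore allowed.

Write $I_x=I(s_>(\bm x))$ and $I_y=I(s_>(\bm y))$. The inequality of arithmetic and geometric
means gives
\begin{equation}
|G_n(\bm x)G_n(\bm y)|\le\tfrac12\,e^{-(2-\delta)I_x}|f_{z_>}(\bm x)|^2\,e^{-\delta I_y}
+(\bm x\leftrightarrow\bm y).
\label{eq:amgm}
\end{equation}
The two terms have equal integrals. In the first, let $z$ be the seed that is last at $\bm x$.
Since $s_>(\bm y)\ge s_z(\bm y)$, the integral over $\bm y$ is at most $U_\delta(s_N)$. The
other $n-1$ seeds range over $V_x$. Therefore
\begin{equation}
\PP_n\le\int\dd\lambda(z)\,U_\delta(s_N)\,e^{-(2-\delta)I_x}\frac{I_x^{n-1}}{(n-1)!}\,
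|f_z(\bm x)|^2 .
\end{equation}
Multiplying by $(2-2\delta)^{n-1}$ and summing gives
$\sum_n(2-2\delta)^{n-1}\PP_n\le\|f\|_\delta^2$. The same estimate shows that all the
integrals above converge absolutely. For every $N\ge1$ and every $k$ we conclude that
\begin{equation}
\boxed{\;\sum_{n=2}^N\PP_n\;\le\;\PP\;\le\;\sum_{n=2}^N\PP_n
+\frac{\|f\|_\delta^2}{(2-2\delta)^N}.\;}
\label{eq:bracket}
\end{equation}
The series converges geometrically, with any ratio above $1/2$, although the bubbles are not
dilute.

The first consequence is $\PP\ge\PP_2$. Because a single seed has zero amplitude, ``last''
may be replaced by ``first'' when $n=2$. In the envelope model, $\PP_2$ is then the incoherent
sum of isolated two-bubble spectra, with the source multiplied by the false vacuum fraction
$e^{-I}$. Two-bubble calculations have used a cutoff chosen by hand \cite{KTW,GRS}, and pairs
have also served as a surrogate for many bubbles \cite{BO}. For thin walls, the cutoff
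$e^{-I}$ makes the pair sum a rigorous lower bound.

The second consequence concerns approximations. Since $\PP[f]$ is a non-negative quadratic
form, its square root obeys the triangle inequality. Taking $N=1$ and writing
$\|\cdot\|=\|\cdot\|_{1/2}$, we find
\begin{equation}
\Big|\sqrt{\PP[f]}-\sqrt{\PP[\tilde f]}\Big|\le\|f-\tilde f\| .
\label{eq:lip}
\end{equation}
The multipole expansion of $f$ converges in this norm, by Parseval's identity and dominated
convergence. This proves the convergence of Eq.~\eqref{eq:main}.

\subsection{Limiting cases}
In the envelope model only $\ell=\ell'=2$ occurs. Eq.~\eqref{eq:J} gives
\begin{equation}
J^0_{22}=\frac{3j_2}{(kr)^2},\qquad
J^1_{22}+J^{-1}_{22}=\frac{2j_1}{kr}-\frac{4j_2}{(kr)^2},\qquad
J^2_{22}+J^{-2}_{22}=j_0-\frac{2j_1}{kr}+\frac{j_2}{(kr)^2}.
\end{equation}
With $b=\sin\theta_x\sin\theta_y$ and $c=c_xc_y$, the single bubble kernel becomes
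\begin{equation}
\frac83\sum_mJ^m_{22}\,d^2_{m0}(\theta_x)d^2_{m0}(\theta_y)
=b^2j_0+(8bc-2b^2)\frac{j_1}{kr}
+\big[19c^2-7(c_x^2+c_y^2)+3-16bc\big]\frac{j_2}{(kr)^2}.
\end{equation}
These are the three structures in Eqs.~(3.25)--(3.27) of Ref.~\cite{Yamada}. With $v=1$,
$u_k=e^{ik\eta}$ and the $E_0$ chosen there, Eq.~\eqref{eq:main} reduces to Eqs.~(3.32) and
(3.41) of that paper, including the prefactors $3$ and $12/\pi$. The model of
Ref.~\cite{ZGQ} is a radiation-era case of the same formula.

To take the Minkowski limit we need a definition of a \emph{fast} transition. We fix the
nucleation history as a function of $\tb(\eta-\eta_\star)$ and let
$\sigma=\tb\eta_\star\to\infty$ in the radiation era. The history either starts at a finite
time, or decays exponentially into the past and is cut off at $\eta_\star/2$. We take
$\varepsilon/\varepsilon_\star$ to be a fixed power of $\eta/\eta_\star$. In units $\tb=1$,
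all powers of $R$ and $\eta_c-\eta_\star$ then have bounded norms. At fixed $k/\tb$,
Eqs.~\eqref{eq:g} and \eqref{eq:gbounds} and dominated convergence show that
$\eta_\star(f^{\rm bulk}-f^{\rm M})\to0$ in norm, where
\begin{equation}
f^{\rm M}=\frac{i\varepsilon_\star\Hc_\star}{k}\,e^{ik\eta_c}(1+\mu)e^{2i\varphi}.
\label{eq:fM}
\end{equation}
This is Eq.~\eqref{eq:fbulkgen} with a constant scale factor. By Eq.~\eqref{eq:lip} the
spectrum tends to the flat-space bulk flow spectrum, which we call $\Om^{\rm M}$.

\section{Analytical Calculation}\label{sec:5}

We now evaluate the spectrum at wavelengths larger than the bubbles, for $v=1$. Let $\PP^0$
be Eq.~\eqref{eq:Pf} without the factor $e^{-i\bm k\cdot\bm r}$. Multiply
Eq.~\eqref{eq:amgm} by $kr\le k(|\bm x-\bm x_N|+|\bm y-\bm x_N|)$ and repeat the estimate.
This gives
\begin{equation}
|\PP[f]-\PP^0[f]|\le16\pi^2k\int\dd\gamma\int R^2\dd R\,R'^2\dd R'\,(R+R')\,
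e^{-[I(s_N+R)+I(s_N+R')]/2}\av{|f|^2},
\label{eq:smallk}
\end{equation}
where $f$ is taken at radius $R$.

Suppose that $f=\psi(s_N,R)\sum_\ell t_\ell\YY_\ell$, with $\psi$ real and $t_\ell$ constant.
At $kr=0$ we have $J^m_{\ell\ell'}=\delta_{\ell\ell'}/(2\ell+1)$. The addition theorem then
yields
\begin{equation}
\PP^0=\sum_{\ell\ge2}\frac{|t_\ell|^2}{2\ell+1}\,C_\ell[\psi],\qquad
C_\ell[\psi]=\int\dd^3r\,\big\langle\psi(\bm x)\psi(\bm y)P_\ell(\bm n_x\cdot\bm n_y)\big\rangle .
\label{eq:white}
\end{equation}
The constants $C_\ell[\psi]$ are the non-oscillatory integrals obtained from
Eq.~\eqref{eq:main} at $kr=0$. By Sec.~\ref{sec:n} they satisfy
$0\le C_\ell[\psi]\le\|\psi\|^2$. We abbreviate $C_\ell=C_\ell[1]$.

The asymptotic laws below need $C_2[\psi]>0$ for continuous $\psi>0$. By Eq.~\eqref{eq:Pn}
and the axial symmetry of two seeds at separation $\bm d$,
\begin{equation}
C_2[\psi]\ge\frac12\int\dd\gamma\,\dd\gamma'\,\dd^3d\;Z^2,\qquad
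Z=\int\dd^3x\,e^{-I(s_>)}\,\psi\,P_2(\bm n\cdot\hat{\bm d}),
\end{equation}
where $\psi$ and $\bm n$ refer to the later seed. For equal nucleation times each seed is the
later one on a half-space, and
\begin{equation}
Z=\pi d\int_{d/2}^\infty\dd R\;e^{-I}\,\psi\,\Big(R-\frac{d^2}{4R}\Big)>0 .
\end{equation}
By continuity $Z>0$ for nearby nucleation times. Such pairs have positive measure, so
$C_2[\psi]>0$.

For simultaneous nucleation with density $n_b$ we have $I=4\pi n_bR^3/3$, and the bound can be
evaluated. Write $Z^2$ as an integral over two radii with ratio $t\le1$. Integrating first
over $d$ and then over the larger radius gives
\begin{equation}
C_2\ge\frac8{n_b}\int_0^1\frac{\dd t}{(1+t^3)^3}\Big(\frac{9t^6}{35}-\frac{t^8}7\Big)
>\frac{0.041}{n_b}.
\label{eq:C2}
\end{equation}

\subsection{Bulk flow in the radiation era}
The multipoles of $Q\,g(\omega\nu)$ are
\begin{equation}
t_\ell=\frac{2\ell+1}{2N_\ell}\int_{-1}^1\dd\mu\,(1-\mu^2)^2P_\ell''(\mu)\,g(\omega\nu).
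\end{equation}
We insert
\begin{equation}
(1-\mu^2)^2P_\ell''=\frac{N_\ell^2}{2^\ell\ell!}\,\partial_\mu^{\ell-2}(\mu^2-1)^\ell,\qquad
g(\omega\nu)=\frac i\omega\int_0^\infty\frac{e^{-t}\,\dd t}{\nu+it/\omega},
\end{equation}
and integrate by parts $\ell-2$ times. The boundary terms vanish. Using
$1-\mu^2=\nu(2-\nu)$, we obtain
\begin{equation}
t_\ell=\frac{2i(2\ell+1)}{N_\ell\,\omega}\,T_\ell(\omega),\qquad
T_\ell(\omega)=\int_0^2\dd\nu\,\varpi_\ell(\nu)\int_0^\infty\dd t\,e^{-t}
\Big(1+\frac{it}{\omega\nu}\Big)^{1-\ell}.
\label{eq:T}
\end{equation}
Here $\varpi_\ell=(\ell+1)(\ell+2)\,\nu(2-\nu)^\ell/2^{\ell+2}$ is a probability density, with
mean $4/(\ell+3)\le4/5$.

The last factor in Eq.~\eqref{eq:T} has modulus at most $\nu/\sqrt{\nu^2+t^2/\omega^2}$. This
function is increasing and concave in $\nu$. Jensen's inequality gives, for all $\ell\ge2$,
\begin{equation}
|T_\ell(\omega)|\le B(\omega)\equiv\int_0^\infty\frac{e^{-t}\,\dd t}{\sqrt{1+(5t/4\omega)^2}}
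=\frac{2\pi\omega}5\Big[{\bf H}_0\Big(\frac{4\omega}5\Big)-Y_0\Big(\frac{4\omega}5\Big)\Big]<1,
\label{eq:B}
\end{equation}
where ${\bf H}_0$ and $Y_0$ are the Struve and Neumann functions.

Eq.~\eqref{eq:main} with $f_\ell=\varepsilon e^{ik\eta_c}t_\ell(k\eta_c)$ is the bulk flow
spectrum for a transition of any duration. Its truncation error is explicit. The sum
$\sum_{\ell>L}(2\ell+1)/N_\ell^2=1/[L(L+2)]$ telescopes, so Eq.~\eqref{eq:lip} gives
\begin{equation}
\Big|\sqrt{\PP}-\sqrt{\PP_{\ell,\ell'\le L}}\Big|\le\frac{2\,\|\varepsilon/\eta_c\|}{k\sqrt{L(L+2)}} .
\end{equation}

As $k\to0$, Eq.~\eqref{eq:gbounds} shows that $f^{\rm bulk}=\varepsilon Q\ln(\Hc_\star/k)+O(1)$
in norm. Eqs.~\eqref{eq:lip}, \eqref{eq:smallk} and \eqref{eq:white} then imply, again for any
duration,
\begin{equation}
\Om=\frac{C_2[\varepsilon]}{5\pi^2}\,k^3\ln^2\frac{\Hc_\star}k
\left[1+O\Big(\frac1{\ln(\Hc_\star/k)}\Big)\right].
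\label{eq:log}
\end{equation}
This fixes the coefficient of the tail predicted in Ref.~\cite{ALY} and shows that it never
vanishes.

For a fast transition we can cover all $k\ll\tb$ at once. Put $\omega_\star=k/\Hc_\star$, and
replace $\eta_c$ by $\eta_\star$ in Eq.~\eqref{eq:fbulk}. The factors $\varepsilon$ and
$e^{ik\eta_c}$ change by relative amounts $O(\Hc_\star/\tb)$ and $O(k/\tb)$ in norm. By
Eq.~\eqref{eq:gbounds} and $|Q|\le2\nu$, the factor $Qg$ changes by at most a constant times
$\Hc_\star|\eta_c-\eta_\star|/(1+\omega_\star)$.

These errors must be compared with the leading term, which is at least its quadrupole part.
Eq.~\eqref{eq:T} gives ${\rm Re}\,T_2>0$, $T_2(\infty)=1$, and
$|T_2|\simeq(4\omega/5)\ln(1/\omega)$ at small $\omega$. Hence $|t_2|$ exceeds a fixed
multiple of both $1/(1+\omega_\star)$ and $\av{|Qg|^2}^{1/2}$. The relative errors are
therefore uniform in $\omega_\star$, and
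\begin{equation}
\boxed{\;\Om=\frac{3\varepsilon_\star^2\Hc_\star^2\,k}{2\pi^2}
\sum_{\ell\ge2}\frac{2\ell+1}{N_\ell^2}\,C_\ell\,\Big|T_\ell\Big(\frac k{\Hc_\star}\Big)\Big|^2
\left[1+O\Big(\frac{k+\Hc_\star}\tb\Big)\right].\;}
\label{eq:cross}
\end{equation}
The nucleation history enters only through $C_\ell$, and the expansion only through $T_\ell$.

The Minkowski spectrum of Eq.~\eqref{eq:fM} is the case $T_\ell=1$. The series
$\sum_\ell(2\ell+1)P_\ell/N_\ell^2$ that appears there is the Hellings--Downs curve \cite{HD},
evaluated on two wall normals. Since every $C_\ell$ is non-negative, Eq.~\eqref{eq:B} yields
\begin{equation}
\frac{\Om}{\Om^{\rm M}}\le B^2\Big(\frac k{\Hc_\star}\Big)
\left[1+O\Big(\frac{k+\Hc_\star}\tb\Big)\right],\qquad
B^2(1)<0.50,\quad B^2(0.1)<0.05 .
\label{eq:supp}
\end{equation}
The function $B$ does not depend on the nucleation history. In the fast limit, a template that
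follows the flat-space law down to $k=\Hc_\star$ is thus too large there by at least a factor
of two.

\subsection{Dissipative bulk flow}
Take a fast transition and $k\ll\tb$, and put $\Lambda=\ln[\tb/(k+\Hc_\star)]$. By
Eq.~\eqref{eq:gbounds},
\begin{equation}
g(kR\nu)-g(k\eta_c\nu)=\ln\frac{k\nu+1/R}{k\nu+1/\eta_c}+O(1)
=\Lambda+O\Big(1+|\ln\tb R|+|\ln\nu|+\Big|\ln\frac{\eta_c}{\eta_\star}\Big|\Big).
\end{equation}
Also $E_0=\varepsilon_\star R^3/3$ at leading order in $1/\sigma$. Up to relative errors
$O(1/\Lambda)$ in norm, Eqs.~\eqref{eq:fdiss} and \eqref{eq:fenv} become
\begin{equation}
f^{\rm diss}=\tfrac43\,\Lambda\,\varepsilon_\star\Hc_\star e^{i\omega_\star}RQ,\qquad
f^{\rm env}=\tfrac13\,\varepsilon_\star\Hc_\star e^{i\omega_\star}RQ .
\end{equation}
The two fields are proportional, and $C_2[R]>0$. For every nucleation history, therefore,
\begin{equation}
\boxed{\;\Om^{\rm diss}=16\ln^2\Big(\frac{\tb}{k+\Hc_\star}\Big)\,\Om^{\rm env}\,
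\big[1+O(1/\Lambda)\big],\qquad
\Om^{\rm env}\simeq\frac{\varepsilon_\star^2\Hc_\star^2\,C_2[R]}{45\pi^2}\,k^3 .\;}
\label{eq:diss}
\end{equation}
For exponential nucleation the published fit \eqref{eq:JT} supplies the constant, and the
leading term is $5.6\,\varepsilon_\star^2\sigma^{-2}(k/\tb)^3\Lambda^2$.

The slope $2$ of Ref.~\cite{LV} is consequently an effective slope over the fitted range.
Extending it down to $k=\Hc_\star$ enhances the superhorizon tail over the envelope one by a
factor proportional to $\sigma$. The true enhancement at large $\sigma$ is $16\ln^2\sigma$.
The correction in Eq.~\eqref{eq:diss} is only logarithmically small, so at moderate $\sigma$
one should use Eqs.~\eqref{eq:fdiss} and \eqref{eq:main}.

\subsection{Bulk flow in other eras}
Let nucleation start at a positive time in an era with $a\propto\eta^q$, $q>0$. We take the
limit in which this era ends long after the mode has entered the horizon. Up to a constant
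phase, $u_k=\sqrt{\pi k\eta/2}\,H^{(1)}_{q-1/2}(k\eta)$. Eq.~\eqref{eq:fbulkgen} then reads
\begin{equation}
f\propto k^{q-1}\varepsilon\,Q\,e^{ik\mu\eta_c}\int_{k\eta_c}^\infty\dd\omega\;
\omega^{1/2-q}H^{(1)}_{q-1/2}(\omega)\,e^{-i\mu\omega}.
\end{equation}
The range $\omega>1$ contributes at most $O(1/\nu)$, which is compensated by $Q$.

If $q>1$, the lower limit dominates and $f\propto k^{1-q}\varepsilon\,\eta_c^{2-2q}Q$ as
$k\to0$. If $q<1$, the integral has a finite limit and $f\propto k^{q-1}$. The quadrupole of
that limit is proportional to $\int_0^\infty\dd\omega\,\omega^{1/2-q}H^{(1)}_{q-1/2}\,
j_2/\omega^2$. Its real part is positive, because $\omega^{1/2-q}J_{q-1/2}$ and
$j_2/\omega^2$ are positive multiples of the Fourier transforms of $(1-t^2)^{q-1}$ and
$(1-t^2)^2$ on $[-1,1]$. Both limits hold in norm by dominated convergence. Since
$C_2[\psi]>0$,
\begin{equation}
\Om\propto k^{\,3-2|q-1|}\qquad(k\to0,\ q\ne1).
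\label{eq:eras}
\end{equation}
In a matter era ($q=2$) the slope is $1$, as for a short-lived source. In kination ($q=1/2$)
it is $2$, whereas a short-lived source gives $4$ up to logarithms \cite{Hook}. The same
exponents are known for scalar-induced waves \cite{DPS}.

\subsection{Response of the walls to the waves}\label{sec:response}
The logarithm in Eq.~\eqref{eq:log} arises because a constant anisotropic stress drives
$h_{ij}$ outside the horizon. Free walls are, however, a collisionless gas, and $h_{ij}$
changes their stress \cite{Weinberg}. We include this effect in linear kinetic theory. For a
fast transition and $k\ll\tb$ we treat the transition as instantaneous at $\eta_\star$. It is
followed by a radiation era in which the walls carry any fraction $0<\varepsilon_\star\le1$ of
the energy.

Let $F(\bm n)$ be the Fourier mode of the relative fluctuation of the wall energy per solid
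angle, and let $h$ be one helicity amplitude. With dots denoting derivatives in
$\omega=k\eta$, the linearized Einstein and Liouville equations are \cite{Weinberg}
\begin{equation}
\ddot h+\frac2\omega\dot h+h=\frac{3\varepsilon_\star}{\omega^2}\,\Pi,\qquad
\dot F+i\mu F=-\dot h\,Q^*,\qquad \Pi=\av{QF}.
\label{eq:kin}
\end{equation}
At $\omega=\omega_\star$ we have $h=\dot h=0$ and
$F=F_0=4\pi\int\dd^3x\,e^{-i\bm k\cdot\bm x}\delta^{(2)}(\bm n-\bm n_x)$. By
Eq.~\eqref{eq:white}, different multipoles of $F_0$ are uncorrelated as $k\to0$, and
$\Pi_0=\av{QF_0}$ has power $8C_2/15$. Dropping the term $\dot hQ^*$ would return
Eq.~\eqref{eq:cross}.

We show that the solution has a limit as $\omega_\star\to0$. Define
\begin{equation}
M=\Pi+\tfrac8{15}h,\qquad \mathcal E=\omega^2|\dot h|^2+3\varepsilon_\star\av{|F|^2}.
\end{equation}
Since $\av{|Q|^2}=8/15$, Eq.~\eqref{eq:kin} gives
\begin{equation}
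\dot M=-i\av{\mu QF},\qquad
\dot{\mathcal E}=-2\omega|\dot h|^2-2\omega^2{\rm Re}(\dot h^*h)\le\tfrac12\omega^3|h|^2 .
\end{equation}
The quantity $\mathcal E+|M|^2$ controls $h=15(M-\Pi)/8$. By Gronwall's inequality it grows on
$\omega\le1$ by a factor that is bounded independently of the initial time. Hence
$M=\Pi_0+O(\omega)$ and $F=F_0-hQ^*+O(\omega)$. Here and below the error terms are
proportional to $\av{|F_0|^2}^{1/2}$. The first equation in \eqref{eq:kin} becomes
\begin{equation}
\omega^2\ddot h+2\omega\dot h+\frac{8\varepsilon_\star}5\Big(h-\frac{15}8\Pi_0\Big)=O(\omega).
\label{eq:euler}
\end{equation}
Its characteristic exponents are $-\frac12\pm\sqrt{\frac14-\frac85\varepsilon_\star}$, and
both have negative real part. For some $0<\zeta<1/2$, therefore,
\begin{equation}
(h,\ \omega\dot h,\ F)=\Big(\tfrac{15}8\Pi_0,\ 0,\ F_0-\tfrac{15}8\Pi_0Q^*\Big)
+O\big((\omega_\star/\omega)^\zeta+\omega\big).
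\label{eq:frozen}
\end{equation}

Consider two solutions with the same $F_0$ that start at $\omega_\star$ and at any earlier
time. By Eq.~\eqref{eq:frozen} they differ by $O(\omega_\star^{\zeta/2})$ at
$\omega=\sqrt{\omega_\star}$. The Gronwall bound carries this estimate to $\omega=1$. For
$\omega\ge1$ we use
\begin{equation}
\frac{\dd}{\dd\omega}\Big[|\partial_\omega(\omega h)|^2+|\omega h|^2
+3\varepsilon_\star\av{|F|^2}\Big]=\frac{6\varepsilon_\star}{\omega^2}\,{\rm Re}(\omega h\,\Pi^*).
\end{equation}
The bracket grows only by a bounded factor, because $1/\omega^2$ is integrable. So the limit
exists, uniformly at late times, and is a bounded linear function of $F_0$.

The quadrupole part of $F_0$ is exactly $\frac{15}8\Pi_0Q^*$. Eq.~\eqref{eq:frozen} thus says
that the metric shears until the quadrupole of the walls is cancelled. What it leaves is a
frozen wave with power $2(15/8)^2(8/15)C_2=15C_2/4$, summed over helicities. This wave enters
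the horizon as in Ref.~\cite{Weinberg}, and at late times it is multiplied by
$A(\varepsilon_\star)\sin(\omega+{\rm const})/\omega$. The damping factor is $A(0)=1$, and
$A\simeq0.80$ for a free-streaming fraction of $0.405$. A frozen wave of power $P_h$ gives
$\Om=A^2k^3P_h/48\pi^2$. The higher multipoles of $F_0$ add incoherently, so
\begin{equation}
\boxed{\;\lim_{k\to0}\frac{\Om}{k^3}=\frac{5A^2(\varepsilon_\star)}{64\pi^2}\,C_2
+\sum_{\ell\ge3}b_\ell(\varepsilon_\star)\,C_\ell<\infty,\qquad b_\ell\ge0 .\;}
\label{eq:sat}
\end{equation}
The logarithm has disappeared, and the first term has no factor $\varepsilon_\star^2$. For
simultaneous nucleation, Eq.~\eqref{eq:C2} shows that the limit exceeds
$3\times10^{-4}A^2/n_b$.

By Eq.~\eqref{eq:euler}, saturation requires
$\ln(\Hc_\star/k)\gtrsim5/(8\varepsilon_\star)$. For a weak transition Eq.~\eqref{eq:cross}
therefore holds over a very wide range. For $\varepsilon_\star>5/32$ the transient decays as
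$(k/\Hc_\star)^{1/2}$, and no long logarithmic range exists. The mechanism is the one by which
neutrinos compensate the stress of a primordial magnetic field \cite{Lewis}, except that here
the source compensates itself. The outcome differs from that for a short-lived source in an
initially isotropic free-streaming gas, whose tail is steeper than $k^3$ \cite{Hook}.

\section{Conclusion and Discussion}\label{sec:6}

We have derived the GW spectrum of thin bubble walls in FLRW spacetime without the three
restrictions listed in Ref.~\cite{ZGQ}. Eq.~\eqref{eq:main} holds for a general era, wall
speed and post-collision history, and the earlier FLRW formulas are special cases of its
$\ell=\ell'=2$ term. Eq.~\eqref{eq:bracket} encloses the spectrum between bounds that converge
geometrically in the number of bubbles.

Below the peak the result becomes explicit. For the bulk flow we obtained the crossover
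\eqref{eq:cross}, the suppression bound \eqref{eq:supp} and the slopes \eqref{eq:eras}. For
the dissipative bulk flow we obtained Eq.~\eqref{eq:diss}, which replaces the $k^2$ law far
below the peak. If the walls stream freely until horizon entry, their response leads to the
tail \eqref{eq:sat}.

We have not evaluated Eq.~\eqref{eq:main} numerically, and so we give no new peak amplitudes
or detector forecasts. The constants $C_\ell$ are left as integrals, apart from the bound
\eqref{eq:C2}. The model omits finite wall thickness, sound waves and scalar metric
perturbations, the last of which matter for transitions that are both strong and slow. The
response of the walls was included only for fast transitions and at linear order. A natural
next step is to insert the microscopic energy loss laws of Ref.~\cite{Strumia} into
Eq.~\eqref{eq:fl}, which requires no new ensemble average.

\end{document}
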